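\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\TAR}[1]{\mathsf{TAR}(#1)}
\newcommand{\TARrule}{\mathsf{TAR}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\symdiff}[2]{#1 \vartriangle #2}
\newcommand{\dist}{\mathsf{dist}_{\TAR{k}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Reconfiguration of Colorable Sets in Interval Graphs:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set is \emph{$c$-colorable} if it is a union of $c$ independent sets.
Ito and Otachi determined how many additions and removals of single vertices are needed
to turn one $c$-colorable set of an interval graph into another,
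when all sets on the way must be $c$-colorable and have at least $k$ vertices.
They also showed how to find an optimal transformation in linear time.
We give a simpler proof of both results.
We sort the outgoing and the incoming intervals by their left-ends and pair them by rank.
One comparison within each pair then decides when that pair is swapped.
The cases of the original characterization become the values of a single formula,
and the algorithm only has to write down an explicit sequence.
\end{abstract}


\section{Introduction}

Reconfiguration problems ask whether two solutions of a search problem are connected
by small changes that never leave the set of feasible solutions, and how many changes are needed
(see \cite{ItoDHPSUU11,vandenHeuvel13,Nishimura18}).
A central example is \textsc{Independent Set Reconfiguration},
which has been investigated on
planar graphs~\cite{HearnD05},
perfect graphs and even-hole-free graphs~\cite{KaminskiMM12},
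interval graphs~\cite{BonamyB17,BrianskiFHM21}, and
split graphs~\cite{BelmonteKLMOS21}, among other classes.

Ito and Otachi~\cite{ItoO19} extended this problem from independent sets to $c$-colorable sets.
We are concerned with two of the rules that they considered:
\begin{itemize}
  \item $\TAR{k}$: a step inserts or deletes one vertex, and the size may never fall below $k$.
  \item $\TJ$: a step replaces one vertex of the set with a vertex outside it.
\end{itemize}
Their main result characterizes the $\TAR{k}$-distance between two $c$-colorable sets in an interval graph
and finds a shortest sequence in linear time, with $c$ and $k$ in the input
\cite[Theorems~4.2 and 4.11]{ItoO19}.\footnote{Statement numbers refer to the arXiv version of \cite{ItoO19}.}
They contrasted it with PSPACE-completeness on split graphs and on co-comparability graphs.
For $c=1$, shortest $\TJ$-sequences had been found earlier by
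Kami\'nski, Medvedev, and Milani\v{c}~\cite{KaminskiMM12}, even in even-hole-free graphs.

\subsection*{Our contribution}

We reprove the result on interval graphs in full
(Corollary~\ref{cor:cases} and Theorem~\ref{thm:algorithm}).
The only result used without proof is that an interval representation can be computed in linear time.
The proof in \cite{ItoO19} is the only earlier one that we know, and we simplify it in two ways.

First, we fix all swaps in advance.
To transform $S$ into $S'$, Ito and Otachi repeatedly locate the smallest right-end
in each of $S \setminus S'$ and $S' \setminus S$, compare the two,
and then locate a smallest left-end to obtain the second vertex of a swap.
Their algorithm therefore maintains two orderings and four minima.
We observe that right-ends need not be minimized at all:
the \emph{leftmost} intervals of $S \setminus S'$ and $S' \setminus S$ can always be swapped,
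either in $S$ or in $S'$.
Hence the $i$th outgoing interval can be paired with the $i$th incoming one,
and the whole sequence has a three-line description (Lemma~\ref{lem:pairing}).

Second, we do not treat the cases of the characterization separately.
In \cite{ItoO19} there is one lemma for unreachable pairs and one for each of four finite cases.
We show by one count that the distance is $|\symdiff{S}{S'}|$ plus twice the number of outside vertices
needed to let both sets make a move (Theorem~\ref{thm:distance}).
The five cases are the ways of hitting at most two sets.

Several ingredients are taken from \cite{ItoO19}:
the notion of a locked set, the enlargement of a set of size $k$ by one vertex,
the construction of a sequence from both of its ends,
and the verification of a swap separately on the two sides of a smallest left-end
(see the proof of Lemma~4.4 there).
What is new is the pairing by rank, the explicit sequence that it gives, and the uniform formula.


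\section{Preliminaries}

Throughout the paper, $G = (V,E)$ is a graph with $n$ vertices, and $c \ge 1$ and $k \ge 0$ are integers.
\emph{Linear time} means time $O(|V|+|E|)$.
We abbreviate $S \cup \{v\}$ to $S+v$ and $S \setminus \{v\}$ to $S-v$,
and $\symdiff{S}{S'}$ is the symmetric difference of $S$ and $S'$.

\subsection{Reconfiguration of colorable sets}

A set $S \subseteq V$ is \emph{$c$-colorable} if the induced subgraph $G[S]$ can be properly colored with $c$ colors.
A \emph{$\TAR{k}$-sequence} is a sequence of $c$-colorable sets of size at least $k$
in which each set arises from the previous one by adding or removing one vertex.
Its \emph{length} is the number of these steps, and its reverse is again a $\TAR{k}$-sequence.
Let $\dist(S,S')$ be the minimum length of a $\TAR{k}$-sequence from $S$ to $S'$, or $\infty$ if there is none.
We solve the following problem.
\begin{itemize}
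  \setlength{\itemsep}{0pt}
  \item[] \textbf{Problem:} \textsc{Shortest Colorable Set Reconfiguration} under $\TARrule$
  \item[] \textbf{Input:} A graph $G$, integers $c$ and $k$, and $c$-colorable sets $S$ and $S'$ with $|S|,|S'| \ge k$.
  \item[] \textbf{Output:} The value $\dist(S,S')$ and, if it is finite, a $\TAR{k}$-sequence of this length from $S$ to $S'$.
\end{itemize}
As in \cite{ItoO19}, a sequence is output as its list of steps, written $+v$ for an addition and $-v$ for a removal.

For a $c$-colorable set $S$, let
\[
  F(S) = \{v \in V \setminus S : S+v \text{ is $c$-colorable}\}.
\]
For $S \subseteq U \subseteq V$, the set $S$ is \emph{locked in $G[U]$} if $|S| = k$ and $F(S) \cap U = \emptyset$,
that is, if it has size $k$ and is a maximal $c$-colorable set of $G[U]$.
No $\TAR{k}$-step leads from such a set to another subset of $U$.

\subsection{Interval graphs}

An \emph{interval representation} of $G$ assigns an interval $[l_v, r_v]$ to each vertex $v$
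so that two vertices are adjacent exactly when their intervals meet.
An \emph{interval graph} is a graph that has one.
Given an interval graph, a representation with all ends in $\{1,\dots,2n\}$
can be found in linear time~\cite{BoothL76}.
We fix such a representation and call $1,\dots,2n$ the \emph{points}.
A vertex $v$ \emph{covers} a point $p$ if $l_v \le p \le r_v$,
and the \emph{load} of a set $S$ at $p$ is the number of vertices of $S$ covering $p$.
The next fact is classical.

\begin{proposition}
\label{prop:load}
A vertex set of an interval graph is $c$-colorable if and only if its load is at most $c$ at every point.
\end{proposition}
\begin{proof}
The vertices covering a point form a clique, so the condition is necessary.
If it holds, color the set greedily in order of left-ends.
The previously colored neighbors of $v$ all cover $l_v$, so there are at most $c-1$ of them.
\end{proof}


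\section{Shortest sequences in interval graphs}

In this section, $G$ is an interval graph.
We first determine the distance by constructing an optimal sequence (Section~\ref{ssec:distance}),
and then check that the construction takes linear time (Section~\ref{ssec:algorithm}).

\subsection{A formula for the distance}
\label{ssec:distance}

Let $S$ and $S'$ be distinct $c$-colorable sets of size at least $k$.
Call $W \subseteq V \setminus (S \cup S')$ a \emph{key} if neither $S$ nor $S'$ is locked in $G[S \cup S' \cup W]$.
Let $\delta$ be the minimum size of a key, with $\delta = \infty$ if no key exists.

\begin{theorem}
\label{thm:distance}
$\dist(S,S') = |\symdiff{S}{S'}| + 2\delta$.
\end{theorem}

Evaluating $\delta$ gives the characterization of Ito and Otachi~\cite[Lemma~4.1 and Theorem~4.2]{ItoO19}.

\begin{corollary}
\label{cor:cases}
If $S$ or $S'$ is locked in $G$, then $\dist(S,S') = \infty$. Otherwise,
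\[
  \dist(S,S') = |\symdiff{S}{S'}| +
  \begin{cases}
    0 & \text{if neither set is locked in } G[S \cup S'],\\
    2 & \text{if exactly one is locked in } G[S \cup S'],\\
    2 & \text{if both are locked in } G[S \cup S'] \text{ and } F(S) \cap F(S') \ne \emptyset,\\
    4 & \text{if both are locked in } G[S \cup S'] \text{ and } F(S) \cap F(S') = \emptyset.
  \end{cases}
\]
\end{corollary}
\begin{proof}
A set $W \subseteq V \setminus (S \cup S')$ is a key exactly when it meets $F(R)$
for each $R \in \{S,S'\}$ that is locked in $G[S \cup S']$.
These sets $F(R)$ lie outside $S \cup S'$, and one of them is empty exactly when $S$ or $S'$ is locked in $G$.
If none is empty, the four cases ask us to meet no set, one set, two intersecting sets, and two disjoint sets.
This takes $0$, $1$, $1$, and $2$ vertices, respectively.
\end{proof}

The proof of Theorem~\ref{thm:distance} rests on one lemma.

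\begin{lemma}
\label{lem:pairing}
Let $T$ and $T'$ be $c$-colorable sets of size greater than $k$.
List $T \setminus T'$ as $a_1,\dots,a_s$ and $T' \setminus T$ as $b_1,\dots,b_t$,
both in nondecreasing order of left-ends.
Call an index $i \le \min\{s,t\}$ \emph{early} if $r_{b_i} \le r_{a_i}$, and \emph{late} otherwise.
Then the following steps form a $\TAR{k}$-sequence from $T$ to $T'$:
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item $-a_i, +b_i$ for the early indices $i$, in increasing order;
  \item $-a_i$ for $t < i \le s$, and $+b_i$ for $s < i \le t$;
  \item $-a_i, +b_i$ for the late indices $i$, in decreasing order.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $X = T$ and $Y = T'$.
In round $i = 1,\dots,\min\{s,t\}$, replace $X$ with $X - a_i + b_i$ if $i$ is early,
and replace $Y$ with $Y - b_i + a_i$ if $i$ is late.
Either swap preserves $|X|$ and $|Y|$ and deletes $a_i$ and $b_i$ from $\symdiff{X}{Y}$.
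Thus round $i$ begins with $X \setminus Y = \{a_i,\dots,a_s\}$ and $Y \setminus X = \{b_i,\dots,b_t\}$.

We claim that each round keeps $X$ and $Y$ $c$-colorable.
By symmetry, consider a round with $r_{b_i} \le r_{a_i}$, and let $p$ be a point.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item If $p < l_{a_i}$, then no vertex of $X \setminus Y$ covers $p$.
  So the load of $X - a_i + b_i$ at $p$ is at most that of $Y$.
  \item If $p \ge l_{a_i}$, then $a_i$ covers $p$ whenever $b_i$ does.
  So the load of $X - a_i + b_i$ at $p$ is at most that of $X$.
\end{itemize}
The claim follows by Proposition~\ref{prop:load}.

Since $|X|,|Y| > k$, each swap consists of two $\TAR{k}$-steps, a removal followed by an addition.
Part~1 performs the swaps of $X$, and Part~3 undoes the swaps of $Y$.
After the last round one of $X$ and $Y$ contains the other,
and Part~2 passes from $X$ to $Y$ through sets that lie between them.
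These sets are $c$-colorable and larger than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
For the lower bound, take a $\TAR{k}$-sequence from $S$ to $S'$,
and let $W$ consist of the vertices outside $S \cup S'$ that appear in it.
As $S \ne S'$, the sequence has a first and a last step, and these show that $W$ is a key.
Each vertex of $\symdiff{S}{S'}$ is added or removed at least once, and each vertex of $W$ at least twice.
Hence the length is at least $|\symdiff{S}{S'}| + 2\delta$.

For the upper bound, let $W$ be a minimum key and $U = S \cup S' \cup W$.
Set $T = S$ if $|S| > k$.
Otherwise set $T = S+v$ for some $v \in F(S) \cap U$, which exists because $W$ is a key.
Obtain $T'$ from $S'$ in the same way.
Go from $S$ to $T$, then to $T'$ by Lemma~\ref{lem:pairing}, and then to $S'$.
The additions are those of $T \setminus S$ and $T' \setminus T$, which are disjoint subsets of $U \setminus S$.
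The removals are those of $T \setminus T'$ and $T' \setminus S'$, which are disjoint subsets of $U \setminus S'$.
Hence the length is at most $|U \setminus S| + |U \setminus S'| = |\symdiff{S}{S'}| + 2\delta$.
\end{proof}

\subsection{Computing a shortest sequence in linear time}
\label{ssec:algorithm}

The sequence above is explicit once $F(S)$ and $F(S')$ are known, so it remains to compute these two sets.

\begin{theorem}
\label{thm:algorithm}
On interval graphs, \textsc{Shortest Colorable Set Reconfiguration} under $\TARrule$ can be solved in linear time.
If an interval representation with ends in $\{1,\dots,2n\}$ is given, then time $O(n)$ suffices.
\end{theorem}
\begin{proof}
We may assume that $S \ne S'$ and that the representation has been computed.
Count the intervals of $S$ that start and that end at each point.
A running sum of these counts gives the load of $S$ at every point.
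A second running sum gives the number $f(p)$ of points in $\{1,\dots,p\}$ with load $c$, where $f(0) = 0$.
By Proposition~\ref{prop:load}, a vertex $v \notin S$ belongs to $F(S)$ if and only if $f(r_v) = f(l_v - 1)$.
Thus we obtain $F(S)$, and likewise $F(S')$, in time $O(n)$.

A constant number of scans of $V$ now either shows that there is no key,
or finds a minimum key as in the proof of Corollary~\ref{cor:cases}
and the sets $T$ and $T'$ as in the proof of Theorem~\ref{thm:distance}.
A bucket sort by left-ends gives the two lists of Lemma~\ref{lem:pairing},
from which the steps between $T$ and $T'$ are read off.
All of this takes time $O(n)$.
\end{proof}

The result for $\TJ$ also follows directly.
For distinct $c$-colorable sets with $|S| = |S'|$, apply Lemma~\ref{lem:pairing} to $S$ and $S'$ with $k = |S|-1$.
Part~2 is empty, so we obtain in linear time a sequence of $|S \setminus S'|$ jumps from $S$ to $S'$.
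It is shortest because a jump removes only one vertex.


\section{Concluding remarks}

We have shown that shortest sequences between colorable sets of an interval graph
come from pairing the intervals by the ranks of their left-ends.
The argument compares loads at one point at a time.
It therefore applies unchanged when each point $p$ has its own capacity $c_p$,
and a set is feasible if its load at every point $p$ is at most $c_p$.

Paired intervals may be disjoint, so the method does not extend to the sliding rule $\TS$,
under which the two vertices of a swap must be adjacent.
Ito and Otachi~\cite{ItoO19} asked about $\TS$ on interval graphs for $c \ge 2$,
and about $\TARrule$ on chordal graphs for fixed $c \ge 2$.
Our proof does not answer either question.


\end{document}
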